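\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\hilb}{\operatorname{Hilb}}

\begin{document}

\title[Projective spaces, quadrics and scrolls]
{A short characterization of projective spaces, quadrics and scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Kobayashi and Ochiai \cite{kob-o} showed that a complex Fano manifold of
dimension $n$ and index at least $n$ is a projective space or a quadric.
Ionescu \cite{ion} and Fujita \cite{fuj} extended this to a list of all
polarized manifolds $(X,H)$ for which $K_X+(n-1)H$ fails to be nef.
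These proofs depend on vanishing theorems. Kachi and Koll\'ar \cite{k-k}
replaced vanishing by the geometry of rational curves and obtained the same
list in every characteristic. This note gives a simpler proof of their theorem.

The ground field is any algebraically closed field.
Varieties and curves are reduced and irreducible.

\begin{thm}\cite{k-k}\label{main.thm}
Suppose that $H$ is an ample divisor on a smooth projective $n$-fold $X$.
Then at least one of the following holds.
\begin{enumerate}
\item $K_X+(n-1)H$ is nef.
\item $(X,H)\cong(\p^n,\o(1))$.
\item $(X,H)\cong(Q,\o_Q(1))$ for a smooth quadric $Q\subset\p^{n+1}$.
\item $(X,H)\cong(\p_A(E),\o(1))$ for a vector bundle $E$ of rank $n$ on a
smooth curve $A$.
\item $(X,H)\cong(\p^2,\o(2))$.
\end{enumerate}
\end{thm}

The pair (\ref{main.thm}.5) has $K_X+H=\o(-1)$, so it has to be listed.
It is omitted in \cite{k-k}, where the proof assumes $n\geq 3$.
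The proof below covers all $n\geq 1$.
As in \cite{k-k}, the Kobayashi--Ochiai theorem follows.

\begin{cor}\label{main.cor}
With $X$ and $H$ as above, $-K_X\equiv(n+1)H$ implies that $X\cong\p^n$, and
$-K_X\equiv nH$ implies that $X$ is a quadric.
\end{cor}

Over the complex numbers there are now stronger characterizations of $\p^n$
\cite{cmsb} and of quadrics \cite{d-h}. In positive characteristic, $\p^n$ has
also been characterized by a lower bound on a Seshadri constant of $-K_X$
\cite{mur,zhu}. The only earlier proof of (\ref{main.thm}) in all
characteristics that I know of is the one in \cite{k-k}.

Several steps below are taken from that proof: the reduction to curves of
degree 1, the division into three cases, the count of sections with a high
order zero, and the parity of $(H^n)$. The rest is replaced by two short
arguments.

The first, (\ref{pn.lem}), obtains the homogeneous coordinates of $\p^n$
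directly, as quotients of sections of $(m+1)H$ by sections of $mH$.

The second, (\ref{key.lem}), is the inequality
$$
(H^{n-1}\cdot B_x)\leq (C\cdot B_x)+1,
$$
where $C$ is a line and $B_x$ is the divisor swept out by its deformations
through $x$. This leads quickly to both the quadric and the scroll. It is proved
by differentiating the equation of $B_x$ with respect to $x$. Differentiation
in parameter directions is a known technique in characteristic zero; see
\cite[\S2]{ekl}. In characteristic $p$ all such derivatives of a family of
divisors can vanish. Here they do not, because the relation $y\in B_x$ is
symmetric.

As a result, we do not need to identify blow-ups of $X$ with universal
families of cycles. The Matsusaka--Mumford lemma, the smoothing of line pairs
to conics, the three point bend-and-break lemma and Tsen's theorem, all used in
\cite{k-k}, also drop out.

\begin{say}[Standard facts]\label{facts}{\ }

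Let $H$ be an ample Cartier divisor on a projective variety $Y$.
A {\it line} is a rational curve $C\subset Y$, possibly singular, with
$(H\cdot C)=1$. We use the following results on rational curves, which hold in
every characteristic.
\begin{enumerate}
\item (Mori's cone theorem \cite[III.1]{ratbook}.) If $Y$ is smooth, $c>0$ and
$K_Y+cH$ is not nef, then some rational curve $C$ satisfies
$c(H\cdot C)<-(K_Y\cdot C)\leq\dim Y+1$.
\item (\cite[II.2]{ratbook}.) The lines are parametrized by finitely many
irreducible components $V$ of the normalized space of rational curves, called
{\it families of lines}. Each $V$ is a normal projective variety. It carries a
$\p^1$-bundle $p:U\to V$ and a morphism $u:U\to Y$ which maps each fiber
birationally onto the corresponding line. A given line corresponds to only
finitely many points of $V$.
\item (\cite[II.1.2, II.2.15]{ratbook}.) If $Y$ is smooth and $C$ is a line,
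then $C$ belongs to a family $V$ with $\dim V\geq-(K_Y\cdot C)+\dim Y-3$.
\item (Bend-and-break \cite[II.5]{ratbook}.) Two distinct points lie on at most
finitely many lines.
\end{enumerate}
We also use Serre vanishing and the first two terms of the Riemann--Roch
formula on a smooth projective $n$-fold:
\begin{equation}\label{rr}
\chi(X,D)=\frac{(D^n)}{n!}-\frac{(K_X\cdot D^{n-1})}{2(n-1)!}
+(\mbox{terms of degree $\leq n-2$ in $D$}).\tag{RR}
\end{equation}
When $-K_X\equiv aH$, this gives
\begin{equation}\label{rr2}
\chi(X,mH)-(H^n)\binom{m+n}{n}
=\frac{(a-n-1)(H^n)}{2}\cdot\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).\tag{$*$}
\end{equation}
The left side is an integer valued polynomial, so the coefficient of
$m^{n-1}/(n-1)!$ on the right is an integer. In particular,
\begin{equation}\label{parity}
\mbox{if $-K_X\equiv nH$, then $(H^n)$ is even.}\tag{$**$}
\end{equation}
\end{say}

\begin{say}[Proof of (\ref{main.thm})]\label{setup}{\ }

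Assume that $K_X+(n-1)H$ is not nef. If $n=1$, then (\ref{main.thm}.4) holds
with $A=X$. For $n\geq 2$ we prove the following claim.
\begin{quote}
If $X$ contains a line $C$ with $-(K_X\cdot C)=n+1$, then (\ref{main.thm}.2)
holds. If it contains one with $-(K_X\cdot C)=n$, then (\ref{main.thm}.3) or
(\ref{main.thm}.4) holds.
\end{quote}

This is enough. Indeed, (\ref{facts}.1) gives a rational curve $C$ with
$$
(n-1)(H\cdot C)<-(K_X\cdot C)\leq n+1,
$$
and for $n\geq 3$ this is a line as in the claim. If $n=2$ and $K_X+\frac32H$
is not nef, we get such a line from (\ref{facts}.1) with $c=\frac32$.
If $n=2$ and $K_X+\frac32H$ is nef, then $(H\cdot C)=2$ and $-(K_X\cdot C)=3$.
So $C$ is a line for the ample divisor $K_X+2H$. The claim, applied to this
divisor, gives $X\cong\p^2$, and $(H\cdot C)=2$ gives (\ref{main.thm}.5).

To prove the claim, fix a family $V$ containing $C$ as in (\ref{facts}.3).
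Let
$$
B\subset X\times X
$$
be the image of $U\times_VU$, with its reduced structure. It consists of the
pairs of points which lie on a common line of $V$. It is closed, irreducible
and invariant under the exchange of the factors. By (\ref{facts}.4),
$U\times_VU\to B$ is generically finite, so
$$
\dim B=\dim V+2\geq-(K_X\cdot C)+n-1.
$$
Let $B_x\subset X$ be the scheme theoretic fiber over $x$ of the first
projection $B\to X$. Its support is the union of the lines of $V$ through $x$.
By the next lemma with $Z=\{x\}$, every curve in $B_x$ is numerically
proportional to $C$ on $X$. The lemma is well known
(cf.\ \cite[IV.3.13.3]{ratbook}).
\end{say}

\begin{lem}\label{num.lem}
Let $Z\subset X$ be a closed set all of whose curves are numerically
proportional to $C$. Then the union $Z'$ of the lines of $V$ meeting $Z$ has the
same property.
\end{lem}

Proof. A curve in $Z'$ is the image of a curve
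$\Gamma\subset p^{-1}(p(u^{-1}Z))$. We may assume that $\Gamma$ is not a fiber
of $p$. Pull $U$ back to the normalization of $p(\Gamma)$ to get a ruled
surface $S$. Every fiber of $S$ meets the preimage of $Z$, so this preimage
contains a horizontal curve. That curve and a fiber span the numerical classes
on $S$ over ${\mathbb Q}$, and both push forward to multiples of the class of
$C$.\qed

\begin{say}[Case 1: $-(K_X\cdot C)=n+1$]\label{case1}{\ }

Here $\dim B\geq 2n$, so any two points of $X$ lie on a line of $V$.
By (\ref{num.lem}), $-K_X\equiv(n+1)H$, and (\ref{rr2}) gives
$$
h^0(X,mH)=(H^n)\binom{m+n}{n}+O(m^{n-2}).
$$
Now (\ref{main.thm}.2) follows from (\ref{pn.lem}). Its proof starts from the
following estimate, which is used in \cite{k-k} at smooth points.
\end{say}

\begin{lem}\label{cone.lem}
Let $H$ be an ample Cartier divisor on a projective variety $Y$ of dimension
$r\geq 1$. Suppose that the lines through $x\in Y$ cover a dense subset. Then
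$H^0(Y,\o(mH)\otimes I_x^{m+1})=0$ for all $m\geq 0$, and $(H^r)\leq\mult_xY$.
\end{lem}

Proof. On the normalization of a line through $x$, a section of
$\o(mH)\otimes I_x^{m+1}$ gives a section of $\o_{\p^1}(m)$ with a zero of order
at least $m+1$. So it vanishes on all these lines, hence on $Y$. Therefore
$h^0(Y,mH)$ is at most the length of $\o_Y/I_x^{m+1}$. Compare the coefficients
of $m^r/r!$.\qed

\begin{lem}\label{pn.lem}
Let $H$ be an ample Cartier divisor on a projective variety $Y$ of dimension
$r\geq 1$ which is normal or Cohen--Macaulay. Suppose that
\begin{enumerate}
\item any two points of $Y$ lie on a line, and
\item $h^0(Y,mH)\geq\binom{m+r}{r}-o(m^{r-1})$.
\end{enumerate}
Then $(Y,H)\cong(\p^r,\o(1))$.
\end{lem}

Proof. First let $Y$ be normal. Fix a smooth point $x$ and trivialize $\o(H)$
near $x$. Put
$$
R_m=H^0(Y,\o(mH)\otimes I_x^m),\qquad G_m=I_x^m/I_x^{m+1}.
$$
Then $G=\bigoplus G_m$ is a polynomial ring in $r$ variables. The map
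$R_m\to G_m$, $s\mapsto\bar s$, is injective by (\ref{cone.lem}), and
$$
\dim R_m\geq h^0(Y,mH)-\binom{m+r-1}{r}\geq\dim G_m-o(m^{r-1}).
$$

We show that $R_1\to G_1$ is onto. Let $0\neq z\in G_1$. The subspaces
$z\bar R_m$ and $\bar R_{m+1}$ of $G_{m+1}$ both have codimension $o(m^{r-1})$,
while $\dim G_{m+1}\geq m^{r-1}/(r-1)!$. So for large $m$ there are nonzero
$s\in R_m$ and $t\in R_{m+1}$ with
$$
\bar t=z\bar s.
$$
It suffices to prove that the rational section $t/s$ of $\o(H)$ is regular,
since its initial form at $x$ is then $z$.

By (\ref{facts}.2), the lines through $x$ are parametrized by the finitely many
irreducible components of the sets $u^{-1}(x)$. The lines of one such component
cover $Y$; let $T$ be its normalization. By base change we get a $\p^1$-bundle
$\pi:W\to T$ with a section $\Sigma$, and a surjection $v:W\to Y$ such that
$v(\Sigma)=\{x\}$ and $v^*H$ has degree 1 on the fibers. Pulling back by $v$
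defines a homomorphism of graded rings
$$
\theta:G\to\bigoplus_{j\geq 0}H^0(\Sigma,I_\Sigma^j/I_\Sigma^{j+1}).
$$
The Cartier divisors $\dv(v^*s)-m\Sigma$ and $\dv(v^*t)-(m+1)\Sigma$ are
effective and have degree 0 on the fibers. Hence
$$
\dv(v^*s)=m\Sigma+\pi^*D_s,\qquad \dv(v^*t)=(m+1)\Sigma+\pi^*D_t
$$
for effective Cartier divisors $D_s,D_t$ on $T$. Restriction to $\Sigma\cong T$
shows that $D_s$ and $D_t$ are the zero divisors of $\theta(\bar s)$ and of
$\theta(\bar t)=\theta(z)\theta(\bar s)$. Thus $D_t\geq D_s$, and $v^*(t/s)$ is
regular. If $t/s$ had a pole along a divisor, then $s/t$ would be regular and
zero at a general point of it. This is impossible, as that point has a preimage
in $W$. Since $Y$ is normal, $t/s$ is regular.

We now have sections $z_1,\dots,z_r$ of $\o(H)$ which generate $I_x$ near $x$.
They have no other common zero $y$, since they would then vanish on a line
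through $x$ and $y$. The same construction at another smooth point therefore
yields a section $z_0$ with $z_0(x)\neq 0$. The morphism
$(z_0:\dots:z_r):Y\to\p^r$ is finite, because $H$ is ample. Its fiber over
$(1:0:\dots:0)$ is the reduced point $x$. So it has degree 1 and is an
isomorphism.

Next let $Y$ be Cohen--Macaulay, with normalization $\nu:Y'\to Y$, and put
$N=\nu_*\o_{Y'}/\o_Y$. A line through two general points of $Y$ lifts to a line
of $(Y',\nu^*H)$. Families of lines are proper, so $Y'$ satisfies
(\ref{pn.lem}.1). It also satisfies (\ref{pn.lem}.2), since for large $m$
$$
h^0(Y',m\nu^*H)=h^0(Y,mH)+h^0(Y,N(mH)).
$$
By the normal case the left side is $\binom{m+r}{r}$. Hence
$h^0(Y,N(mH))=o(m^{r-1})$, which says that $Y$ is normal in codimension 1.
By Serre's criterion $Y=Y'$.\qed
\medskip

For the remaining cases of (\ref{setup}), let $-(K_X\cdot C)=n$.
Then no $B_x$ equals $X$. Otherwise (\ref{num.lem}) would give $-K_X\equiv nH$
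and (\ref{cone.lem}) would give $(H^n)=1$, contrary to (\ref{parity}).

Since $\dim B\geq 2n-1$, it follows that $B$ is a prime divisor on $X\times X$
which maps onto $X$. Thus the lines of $V$ cover $X$, and the $B_x$ form a flat
family of effective divisors, parametrized by all of $X$, with $x\in B_x$. Put
$$
b=(C\cdot B_x).
$$
This number is the same for all $x$ and for all lines of $V$.

\begin{lem}\label{key.lem}
$(H^{n-1}\cdot B_x)\leq b+1$. In particular, $b\geq 0$.
\end{lem}

Proof. Let $\Delta\subset X\times X$ be the diagonal and $\mu\geq 1$ the largest
integer with $I_B\subset I_\Delta^\mu$. We show that
$$
(H^{n-1}\cdot B_x)\leq\mu\leq b+1.
$$

The sheaf $I_\Delta^\mu/I_\Delta^{\mu+1}\cong\sym^\mu\Omega_X$ is a vector
bundle on $X$ with fibers $I_x^\mu/I_x^{\mu+1}$, and $I_B$ has nonzero image in
it. So $\mult_xB_x=\mu$ for general $x$. Write $B_x=\sum a_iY_i$ with $Y_i$
prime. A general point of $Y_i$ is joined to $x$ by a line in $B_x$. This line
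lies in $Y_i$, because the point is on no other component. By (\ref{cone.lem}),
$$
(H^{n-1}\cdot B_x)\leq\sum a_i\mult_xY_i=\mu.
$$

For the second inequality take a smooth point $(x,y)$ of $B$. A local equation
$F$ of $B$ has $dF\neq 0$ there. As $B$ is symmetric, we may exchange $x$ and
$y$ if necessary and assume that $dF$ is nonzero on the tangent space of the
{\it first} factor. Choose a vector field $\partial$ on a neighborhood $X^0$ of
$x$ such that $(\partial F)(x,y)\neq 0$, where $\partial$ acts on $X^0\times X$
through the first factor.

For any unit $g$ we have $\partial(gF)\equiv g\,\partial F$ modulo $F$. So the
derivatives of the local equations of $B$ glue to a section $\sigma$ of
$\o(B)|_B$ over $B\cap(X^0\times X)$. Let $C'$ be a line of $V$ through $x$ and
$y$. Then $\{x\}\times C'\subset B$, and on the normalization of this curve
$\sigma$ gives a section of $\o_{\p^1}(b)$. This section is nonzero over $y$.
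It vanishes to order at least $\mu-1$ at a point over $x$, since
$\partial(I_\Delta^\mu)\subset I_\Delta^{\mu-1}$. Hence $\mu-1\leq b$.\qed

\begin{say}[Case 2: $-(K_X\cdot C)=n$ and $b>0$]\label{case2}{\ }

Every line of $V$ meets every $B_x$, so any two points of $X$ are joined by a
chain of two lines. By (\ref{num.lem}) with $Z=B_x$, all curves on $X$ are
numerically proportional to $C$. Thus $-K_X\equiv nH$ and $B_x\equiv bH$.
From (\ref{parity}) and (\ref{key.lem}) we get
$$
2b\leq b(H^n)\leq b+1,
$$
so $b=1$ and $(H^n)=2$.

Divisors parametrized by a rational curve are linearly equivalent. Hence all
the $B_x$ belong to one linear system $|L|$, with $L\equiv H$. It has no base
points: given $y$, choose $x\notin B_y$; then $y\notin B_x$. So $n+1$ general
sections of $L$ define a finite morphism $\phi:X\to\p^n$ of degree 2, which is
flat because $X$ is smooth.

The quotient $\phi_*\o_X/\o_{\p^n}$ is a line bundle $\o(-e)$, and
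$\phi_*\o_X\cong\o\oplus\o(-e)$ since $H^1(\p^n,\o(e))=0$. Therefore $X$ is
given in the total space of $\o(e)$ by an equation
$$
w^2+g_1w+g_2=0,\qquad g_i\in H^0(\p^n,\o(ie)).
$$
Adjunction gives $K_X\sim(e-n-1)L$, so $e=1$. The equation now exhibits $X$ as
a quadric in $\p^{n+1}$ with hyperplane class $L$. Numerical and linear
equivalence of divisors agree on a smooth quadric, so $H\sim L$ and
(\ref{main.thm}.3) holds.
\end{say}

\begin{say}[Case 3: $-(K_X\cdot C)=n$ and $b=0$]\label{case3}{\ }

By (\ref{key.lem}), $(H^{n-1}\cdot B_x)=1$, so {\it every} $B_x$ is a prime
divisor. A line of $V$ which meets $B_x$ is contained in it, because $b=0$.
Thus $y\in B_x$ implies $B_y\subset B_x$, hence $B_y=B_x$. It follows that any
two points of $B_x$ lie on a line in $B_x$, and that distinct members of the
family are disjoint. In particular, $(H^{n-2}\cdot B_x^2)=0$.

By (\ref{num.lem}), $K_X+nH$ is numerically trivial on $B_x$, so
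$-(K_X\cdot H^{n-2}\cdot B_x)=n$. Now (\ref{rr}) gives
\begin{align*}
\chi(B_x,mH)&=\chi(X,mH)-\chi(X,mH-B_x)\\
&=\frac{m^{n-1}}{(n-1)!}+\frac{n\,m^{n-2}}{2(n-2)!}+O(m^{n-3})\\
&=\binom{m+n-1}{n-1}+O(m^{n-3}).
\end{align*}
A divisor on a smooth variety is Cohen--Macaulay, so (\ref{pn.lem}) shows that
$(B_x,H)\cong(\p^{n-1},\o(1))$ for every $x$.

The fibers of the morphism $X\to\hilb(X)$, $x\mapsto[B_x]$, are supported on the
divisors $B_x$. Its image is therefore a curve. Let $A$ be the normalization of
this curve, $q:X\to A$ the induced morphism and $P\subset A\times X$ the
pull-back of the universal family. Then $P\to A$ is flat with fibers
$\p^{n-1}$, and $H$ restricts to $\o(1)$ on each. By cohomology and base change,
$(P,H)\cong(\p_A(E),\o(1))$, where $E$ is the direct image of $\o_P(H)$.
Since $x\in B_x$, the graph of $q$ is contained in $P$. Both are projective
varieties of dimension $n$, so they are equal, and (\ref{main.thm}.4) holds.
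This proves the claim in (\ref{setup}), and with it (\ref{main.thm}).\qed
\end{say}

\begin{say}[Proof of (\ref{main.cor})]{\ }

If $n=1$, then $X\cong\p^1$, which is also a conic. Let $n\geq 2$ and
$-K_X\equiv aH$ with $a\in\{n,n+1\}$. Then (\ref{main.thm}.1) and
(\ref{main.thm}.5) are excluded, while (\ref{main.thm}.2) has $a=n+1$ and
(\ref{main.thm}.3) has $a=n$. In (\ref{main.thm}.4), $K_X+nH$ is the pull-back
of $K_A+\det E$. So $a=n$ and $-\deg K_A=\deg E=(H^n)>0$. Thus $A\cong\p^1$ and
$E$ is ample of degree 2. This forces $E\cong\o(1)^{\oplus 2}$, and $X$ is a
quadric surface.\qed
\end{say}

\end{document}
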